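\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\SAT}{\mathit{SAT}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\wan}{\operatorname{wan}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{mainth}{Theorem}
\newtheorem{maincoro}{Corollary}
\theoremstyle{definition}
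\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{fact}{Fact}[section]

\begin{document}

\title[The exact order of equidistribution of pullbacks]{The exact order of equidistribution of pullbacks of points in complex and non-archimedean dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how fast the pullbacks of a point under the iterates $f^k$ of a rational function of degree $d>1$ approach the equilibrium measure, when tested against $C^1$ functions. Over $\bC$, the error is $O(d^{-k/2})$ at every point that is not superattracting periodic; the best order known before was $O(\sqrt{kd^{-k}})$. If the Julia set has hyperbolic dimension greater than $1$, we find the exact order: the Wasserstein distance is comparable to $(\lambda_f/d)^k$, where $\log\lambda_f$ is the geometric pressure at $t=1$. Moreover $\lambda_f<\sqrt{d}$ unless $f$ is a Latt\`es map. For a separable $f$ over a non-archimedean field of any characteristic, we remove the exceptional set from Okuyama's estimate $O(\sqrt{kd^{-k}})$, and show that in this setting the factor $\sqrt{k}$ is necessary.
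\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is an algebraically closed field, complete for a non-trivial absolute value. Either $K=\bC$, or $K$ is non-archimedean, in which case we allow any characteristic. The projective line $\bP^1=\bP^1(K)$ carries the chordal metric $[\cdot,\cdot]$ of diameter $1$, with open balls $B[w,r]$. For non-archimedean $K$, it is dense in the Berkovich line $\sP^1$. The complement $\sH^1=\sP^1\setminus\bP^1$ contains the Gauss point $\cS_{\can}$ and carries the hyperbolic path metric $\rho$. For $K=\bC$, we put $\sP^1=\bP^1$.

Consider a rational function $f\in K(z)$ of degree $d>1$. We always assume that $f$ is separable, which is automatic in characteristic $0$. Write $(a)$ for the Dirac measure at $a\in\sP^1$. For every $a$ outside an exceptional set of at most two points, the probability measures
\begin{gather*}
 \nu_{k,a}:=\frac{(f^k)^*(a)}{d^k}
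\end{gather*}
converge weakly to the equilibrium measure $\mu_f$. This is due to Brolin \cite{Brolin}, Lyubich \cite{Lyubich} and Freire, Lopes and Ma\~n\'e \cite{FLM} over $\bC$, and to Favre and Rivera-Letelier \cite{FR10} over non-archimedean fields. Our subject is the size of
\begin{gather*}
 \Err_k(\phi,a):=\left|\int_{\sP^1}\phi\,\rd(\nu_{k,a}-\mu_f)\right|.
\end{gather*}

\begin{definition}
We denote by $C(f)$ the set of critical points of $f$ in $\bP^1$ and by $\SAT(f)$ the set of superattracting periodic points. Both are finite. For $\epsilon>0$, put
\begin{gather*}
 Y_\epsilon:=\{a\in\bP^1;\ [a,s]\ge\epsilon\text{ for all }s\in\SAT(f)\}.
\end{gather*}
For a $C^1$-test function $\phi$ on $\sP^1$ (see Section \ref{sec:facts}), $\Lip(\phi)$ is the chordal Lipschitz constant of $\phi|\bP^1$, $\langle\phi,\phi\rangle$ is the Dirichlet integral, and $\|\phi\|:=\max\{\Lip(\phi),\langle\phi,\phi\rangle^{1/2}\}$.
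\end{definition}

Exponential rates over $\bC$ go back to Drasin and Okuyama \cite{DO} and to Dinh and Sibony \cite{DS}. In the arithmetic setting, Favre and Rivera-Letelier \cite{FR06} obtained the order $\sqrt{kd^{-k}}$ for algebraic initial points. To our knowledge, the strongest estimates available for general $f$ and $a$ are the following.

\begin{theorem}[{\cite[Theorem 4]{O13}}, {\cite[Theorem 1.2]{HJ}}, {\cite[Theorem 1]{O26}}]\label{th:known}
Let $a\in\bP^1\setminus\SAT(f)$.
\begin{enumerate}
\item[(a)] \textup{(Okuyama)} If $K$ has characteristic $0$ and $a$ lies outside a certain set $E_{\wan}(f)$ of capacity $0$, then $\Err_k(\phi,a)\le C\|\phi\|\sqrt{kd^{-k}}$ for all $C^1$-test functions $\phi$ and all $k\in\bN$, with $C=C(f,a)$.
\item[(b)] \textup{(Hao and Ji; Okuyama)} If $K=\bC$, then $\Err_k(\phi,a)=O(kd^{-k})$ for $C^2$-test functions. By interpolation, $\Err_k(\phi,a)=O(\sqrt{kd^{-k}})$ for $C^1$-test functions.
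\end{enumerate}
\end{theorem}

The set $E_{\wan}(f)$ consists of points that are approached extremely fast by a wandering critical orbit, and it can be uncountable. The energy method of \cite{O13} cannot avoid such a set, since there are points at which the pullbacks fail to be asymptotically Fekete \cite[Theorem 2]{O13}. Part (b) removes the set over $\bC$, but for $C^1$-test functions it leaves the order unchanged. We determine the true order over $\bC$, and we remove the set over non-archimedean fields.

\begin{definition}
Suppose that $K=\bC$. Let $\omega$ be the Fubini--Study area of total mass $1$, and let $f^\#$ be the chordal derivative of $f$. Put
\begin{gather*}
 W_k(a):=\sup_{\Lip(\phi)\le 1}\Err_k(\phi,a),\\
 L_k:=\int_{\bP^1}(f^k)^\#\rd\omega,\qquad
 \lambda_f:=\max\Bigl\{1,\limsup_{k\to\infty}L_k^{1/k}\Bigr\}.
\end{gather*}
\end{definition}

Thus $W_k(a)$ is the Wasserstein distance from $\nu_{k,a}$ to $\mu_f$. The supremum is the same whether $\phi$ ranges over Lipschitz or over $C^1$ functions. Since $\int((f^k)^\#)^2\rd\omega=d^k$, we have $L_k\le d^{k/2}$, so $1\le\lambda_f\le\sqrt{d}$. Our first principal result is

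\begin{mainth}\label{th:complex}
Let $f$ be a rational function on $\bP^1(\bC)$ of degree $d>1$, and let $\epsilon>0$.
\begin{enumerate}
\item[(i)] For every $\Lambda>1$ with $\Lambda\ge\lambda_f$, there is $C>0$ such that $W_k(a)\le C(\Lambda/d)^k$ for all $a\in Y_\epsilon$ and $k\in\bN$. In particular,
\begin{gather*}
 \Err_k(\phi,a)\le C\Lip(\phi)\,d^{-k/2}.
\end{gather*}
\item[(ii)] If $\lambda_f>1$, then there is $C\ge1$ such that for all $a\in Y_\epsilon$ and $k\in\bN$,
\begin{gather*}
 C^{-1}\left(\frac{\lambda_f}{d}\right)^k\le W_k(a)\le C\left(\frac{\lambda_f}{d}\right)^k
 \quad\text{and}\quad C^{-1}\lambda_f^k\le L_k\le C\lambda_f^k.
\end{gather*}
The lower bound for $W_k(a)$ holds for all $a\in\bP^1$.
\item[(iii)] $\lambda_f=\sqrt{d}$ if and only if $f$ is a Latt\`es map.
\end{enumerate}
\end{mainth}

So the order in Theorem \ref{th:known} is too large by exactly $\sqrt{k}$ for Latt\`es maps, and by an exponential factor for every other complex rational function. No assumption is made on the critical orbits.

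\begin{remark}\label{th:pressure}
We show at the end of Section \ref{sec:complex} that $\log\lambda_f=\max\{0,P(1)\}$, where $P(t)$ is the geometric pressure of $f$. The function $P$ is non-increasing and its first zero is the hyperbolic dimension of the Julia set \cite{P99, PRS}. Hence (ii) applies exactly when that dimension exceeds $1$. This is so, for example, for every polynomial with connected Julia set that is not conjugate to $z^d$ or, up to sign, to a Chebyshev polynomial \cite{P06}. When $\lambda_f=1$, part (i) gives the order $(\Lambda/d)^k$ for every $\Lambda>1$, and we do not claim a matching lower bound.
\end{remark}

\begin{remark}
For $\alpha$-H\"older test functions with $0<\alpha\le1$, Kantorovich duality and Jensen's inequality bound the error by a constant times $W_k(a)^\alpha$. This improves the order $(kd^{-k})^{\alpha/2}$ of \cite{O26}. The growth of $L_k$ was used by Eremenko \cite{Eremenko} in connection with Littlewood's conjecture on the mean spherical derivative of a polynomial. Conversely, the proof of that conjecture by Lewis and Wu \cite{LW} gives an absolute constant $\beta>0$ such that $\lambda_f\le d^{1/2-\beta}$ for all polynomials $f$.
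\end{remark}

The non-archimedean answer is different. Our second principal result is

\begin{mainth}\label{th:nonarch}
Let $K$ be non-archimedean of any characteristic, let $f\in K(z)$ be separable of degree $d>1$, and let $\epsilon>0$. There is $C>0$ such that the following hold for all $a\in Y_\epsilon$ and $k\in\bN$.
\begin{enumerate}
\item[(i)] For every $C^1$-test function $\phi$ on $\sP^1$,
\begin{gather*}
 \Err_k(\phi,a)\le C\langle\phi,\phi\rangle^{1/2}\sqrt{kd^{-k}}+\Lip(\phi)d^{-k}.
\end{gather*}
\item[(ii)] For every continuous $\phi$ on $\sP^1$ whose Laplacian is a finite signed measure supported on a finite subtree of $\sH^1$,
\begin{gather*}
 \Err_k(\phi,a)\le Cd^{-k}\int\bigl(k+\rho(\cdot,\cS_{\can})\bigr)\,\rd|\Delta\phi|=O(kd^{-k}).
\end{gather*}
\end{enumerate}
Both orders are attained over every such $K$. There are $f$ and $a\notin\SAT(f)$ for which $\sup_{\|\phi\|\le1}\Err_k(\phi,a)$ is comparable to $\sqrt{kd^{-k}}$. There are also $f$, $a\notin\SAT(f)$ and $\phi$ as in \textup{(ii)} for which $\Err_k(\phi,a)$ is comparable to $kd^{-k}$.
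\end{mainth}

Part (i) contains the arithmetic estimate of \cite{FR06} for non-superattracting points at non-archimedean places, and needs neither heights nor Diophantine approximation. The remaining initial points are covered by

\begin{maincoro}\label{th:superattracting}
Let $a\in\SAT(f)$ have period $p$, and put $d_a:=(\deg_a(f^p))^{1/p}$. Set $b_j:=\Lambda^j$ if $K=\bC$, with $\Lambda$ as in Theorem \textup{\ref{th:complex}(i)}, and $b_j:=\sqrt{(j+1)d^j}$ otherwise. There is $C>0$ such that for all $C^1$-test functions $\phi$ and all $k\in\bN$,
\begin{gather*}
 \Err_k(\phi,a)\le C\|\phi\|\,d^{-k}\sum_{j=0}^k d_a^j\,b_{k-j}.
\end{gather*}
\end{maincoro}

For $d_a<d$ and $\Lambda\le\sqrt d$, this is exponentially smaller than the order $(d_a/d)^{k/2}$ given by \cite[Theorem 4]{O13}.

The proof of Theorem \ref{th:complex} transports mass along inverse branches, as Kloeckner, Lopes and Stadlbauer \cite{KLS} do for expanding maps. We count the branches that meet a critical point in the manner of \cite{Lyubich, FLM}. These branches are not discarded: their contribution is a transport problem of lower order, and this gives a renewal inequality (Lemma \ref{th:renewal}). The sums over preimages that appear, and the use of base points that are approached slowly by critical orbits, come from the theory of tree pressure \cite{P99, PRS}. The proof of Theorem \ref{th:nonarch} follows the plan of Hao and Ji \cite{HJ}. It rests on an ultrametric version of a lemma of Denker, Przytycki and Urba\'nski \cite[Lemma 2.3]{DPU}. Non-archimedean versions of the weaker lemma of Przytycki on a single critical return can be found in \cite{Jacobs, GOV}.

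Section \ref{sec:facts} fixes notation and lists the results that we quote. Theorem \ref{th:complex} is proved in Section \ref{sec:complex}. Theorem \ref{th:nonarch} and Corollary \ref{th:superattracting} are proved in Section \ref{sec:nonarch}.

\section{Background}\label{sec:facts}

The set $C(f)$ has at most $2d-2$ points. The map $f$ is Lipschitz for the chordal metric (see \cite[Theorem 2.14]{Silverman} for non-archimedean $K$). Combining this with the Taylor expansions at the critical points, we find $Q>1$ such that
\begin{gather}
 [f(z),f(w)]\le Q\max\{[z,c],[w,c]\}\,[z,w]\qquad(z,w\in\bP^1,\ c\in C(f)).\label{eq:contraction}
\end{gather}

Fix $\epsilon>0$. Each superattracting cycle contains a critical point. We can therefore choose arbitrarily small radii $r_s\in(0,\epsilon)$ so that $N:=\bigcup_{s\in\SAT(f)}B[s,r_s]$ satisfies $f(N)\subset N$. If $K=\bC$, we also require that $\omega(N)<1$ and that $\overline{N}$ lie in the Fatou set $\cF(f)$. Put $X:=\bP^1\setminus N$. Then
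\begin{gather*}
 Y_\epsilon\subset X\quad\text{and}\quad f^{-1}(X)\subset X,
\end{gather*}
and we shall prove all the estimates for $a\in X$. Fix $r_0\in(0,1/2)$ smaller than every $r_s$. The letter $C$ stands for positive constants, which may change from line to line and do not depend on $k$, $a$ or $\phi$.

If $f^k(w)\notin\SAT(f)$, then $w,f(w),\ldots,f^{k-1}(w)$ visits each critical point at most once. Hence
\begin{gather}
 \deg_w(f^k)\le\eta:=d^{2d-2}\qquad\text{if }f^k(w)\notin\SAT(f).\label{eq:degree}
\end{gather}

\subsection*{The complex case}
The support of $\mu_f$ is the Julia set $\cJ(f)\subset X$. We have $f^*\mu_f=d\cdot\mu_f$, and $d^{-k}(f^k)^*\omega\to\mu_f$ weakly. We also use $(f^k)^*\omega=((f^k)^\#)^2\omega$ and, for $v\in\bP^1$,
\begin{gather}
 \omega(B[v,r])=r^2\quad(0<r\le1),\qquad\int_{\bP^1}\frac{\rd\omega(z)}{[z,v]}=2.\label{eq:riesz}
\end{gather}

\begin{fact}\label{th:zdunik}
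The Julia set has positive Hausdorff dimension \cite{Garber}. The measure $\mu_f$ is absolutely continuous with respect to $\omega$ if $f$ is a Latt\`es map, and is singular with respect to $\omega$ otherwise (Zdunik \cite{Zdunik}).
\end{fact}

Fix two distinct repelling cycles $Z_1,Z_2$ of period at least $2$. Decrease $r_0$ so that every chordal disk of radius $r_0$ misses $Z_1$ or $Z_2$. For a holomorphic map $g$ from the unit disk $\bD$ to $\bP^1$, write $g^\#:=|g'|/(1+|g|^2)$. We need Koebe's theorems in the following form.

\begin{lemma}\label{th:koebe}
For every $\theta\in(0,1)$ there is $\kappa\ge1$ with the following property. If $g:\bD\to\bP^1$ is holomorphic, injective, and omits $Z_1$ or $Z_2$, then for $|t|,|t'|\le\theta$,
\begin{gather*}
 g^\#(t')\le\kappa g^\#(t),\qquad[g(t),g(t')]\le\kappa g^\#(t),\qquad
 [g(t'),\bP^1\setminus g(\bD)]\ge g^\#(t)/\kappa.
\end{gather*}
\end{lemma}

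\begin{proof}
After composing with one of two fixed M\"obius maps, we may assume that $g$ omits $0$ and $\infty$. By the $1/4$-theorem, $g(\bD)$ contains the Euclidean disk about $g(t')$ of radius $(1-|t'|^2)|g'(t')|/4$. This radius is therefore at most $|g(t')|$. So $g'/g$ is bounded on $\{|t|\le\theta\}$, and $|g|$ varies there by a bounded factor. By the distortion theorem, so does $|g'|$. This gives the first inequality, and integration gives the second. The third holds because $1+|z|^2\le4(1+|g(t')|^2)$ on the Euclidean disk above.
\end{proof}

A holomorphic branch $g$ of $f^{-k}$ on $B[z,r]$ with $r\le r_0$ is injective and omits $Z_1$ or $Z_2$. Hence there is $\gamma>0$, depending only on $f$, such that
\begin{gather}
 [g(y),\bP^1\setminus g(B[z,r])]\ge\frac{\gamma r}{(f^k)^\#(g(z))}\qquad(y\in B[z,r/2]).\label{eq:quarter}
\end{gather}

\subsection*{The non-archimedean case}
Our references are \cite{BR} and \cite[\S2]{FR10}. A $C^1$-test function is a continuous function on $\sP^1$ that is locally constant off a finite subtree of $\sH^1$ and continuously differentiable for $\rho$ on that subtree. Its Dirichlet integral is $\langle\phi,\phi\rangle=\int(\phi')^2\rd\rho$.

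The chordal metric extends to a separately continuous kernel $\delta_{\can}$ on $\sP^1$. Put $h(\cS):=\rho(\cS,\cS_{\can})$ on $\sH^1$ and $h:=\infty$ on $\bP^1$. Then $-\log\delta_{\can}(\cS,\cS')$ is the minimum of $h$ on the segment $[\cS,\cS']$. In particular,
\begin{gather}
 0\le-\log\delta_{\can}(\cS,\cS')\le h(\cS).\label{eq:height}
\end{gather}

\begin{fact}\label{th:mapping}
The map $f$ is $d$-Lipschitz on $(\sH^1,\rho)$, so $h(f(\cS))\le d\cdot h(\cS)+C$. If $B\subset\sP^1$ is open and connected and $U$ is a component of $f^{-k}(B)$, then the mass $((f^k)^*(y))(U)$ does not depend on $y\in B$.
\end{fact}

\begin{fact}[{\cite[\S2, Lemmas 3.1, 3.2 and Proposition 1]{O13}}]\label{th:kernel}
In any characteristic, there is a symmetric kernel $\Phi_f$ on $\sP^1$, differing from $\log\delta_{\can}$ by a bounded function, such that $\Delta\Phi_f(\cdot,\cS)=(\cS)-\mu_f$ and
\begin{gather}
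 \int\Phi_f(\cS,\cdot)\,\rd\mu_f=0,\qquad
 \int\Phi_f(\cS,\cdot)\,\rd((f^k)^*(a))=\Phi_f(f^k(\cS),a).\label{eq:potential}
\end{gather}
For every $\zeta\in\sH^1$, every $C^1$-test function $\phi$ and every $k\in\bN$,
\begin{gather}
 \Err_k(\phi,\zeta)\le\langle\phi,\phi\rangle^{1/2}\sqrt{|\Phi_f(\zeta,\zeta)|\,d^{-k}}.\label{eq:hyperbolic}
\end{gather}
\end{fact}

\section{Proof of Theorem \ref{th:complex}}\label{sec:complex}

In this section $K=\bC$. For positive measures $\alpha,\alpha'$ of equal finite mass, let $W(\alpha,\alpha'):=\sup_{\Lip(\phi)\le1}|\int\phi\,\rd(\alpha-\alpha')|$. For $k\ge0$, put
\begin{gather*}
 M_k:=\sup_{x,y\in X}W\bigl((f^k)^*(x),(f^k)^*(y)\bigr)\le d^k,\\
 S_k(z):=\sum_{w\in f^{-k}(z)}\frac{1}{(f^k)^\#(w)}\in(0,\infty],\qquad s_k:=\inf_{z\in X}S_k(z).
\end{gather*}
Since $\mu_f=\int\nu_{k,y}\,\rd\mu_f(y)$ and $\supp\mu_f\subset X$,
\begin{gather}
 W_k(a)\le d^{-k}M_k\qquad(a\in X).\label{eq:reduction}
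\end{gather}
A change of variables gives $\int S_k\rd\omega=L_k$, so
\begin{gather}
 0<\omega(X)s_k\le L_k\le d^{k/2}.\label{eq:area}
\end{gather}
The chain rule gives $S_{k+l}(z)=\sum_{w\in f^{-l}(z)}S_k(w)/(f^l)^\#(w)$. As $f^{-l}(X)\subset X$, it follows that $s_{k+l}\ge s_ks_l$. By Fekete's lemma, the limit $\lambda:=\lim_k s_k^{1/k}$ exists, and $s_k\le\lambda^k$.

The key estimate is the following. It is essential that $A$ does not depend on $m$.

\begin{lemma}\label{th:renewal}
Put $A:=4(2d-2)d\eta$. For every $m\in\bN$ there is $C_m>0$ such that for every $k\ge0$,
\begin{gather*}
 M_k\le C_ms_k+A\sum_{j=m+1}^kM_{k-j}.
\end{gather*}
\end{lemma}

\begin{proof}
Fix a point $b\in X$ that is neither periodic nor a critical value of any iterate. Let $E_m$ be the finite set of critical values of $f^m$.

\emph{Step 1: a finite family of domains.}
For each $x_0\in X$, choose a Jordan domain $\Omega$ that contains $x_0$ and $b$, and misses both $E_m\setminus\{x_0\}$ and one of the cycles $Z_1,Z_2$. Let $\varphi:\bD\to\Omega$ be conformal with $\varphi(0)=x_0$. Choose $\theta_0<1$ so that $\Omega':=\varphi(\{|t|<\theta_0\})$ contains $b$. Finitely many of the sets $\Omega'$ cover the compact set $X$, and we keep only those. Let $\theta<1$ be the largest of the corresponding numbers $\theta_0^{1/\eta}$. Constants denoted by $C_m$ may depend on these choices, which do not involve $k$.

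Call a component $V$ of $f^{-j}(\Omega)$ \emph{regular} if $f^i(V)\cap C(f)=\emptyset$ for all $0\le i<j-m$. All components with $j\le m$ are regular. If $V$ is regular and $j\ge1$, then so is $f(V)$.

For regular $V$, the critical values of $f^j|V$ lie in $E_m\cap\Omega\subset\{x_0\}$. So $V\setminus f^{-j}(x_0)$ is a connected finite covering of the punctured disk $\Omega\setminus\{x_0\}$. Hence there is a conformal map $g:\bD\to V$ with
\begin{gather}
 f^j(g(t))=\psi(t):=\varphi(t^q),\qquad q=\deg_{g(0)}(f^j)\le\eta,\label{eq:model}
\end{gather}
where we used \eqref{eq:degree}. The map $g$ omits $Z_1$ or $Z_2$, and $\psi(t)\in\Omega'$ implies $|t|\le\theta$. Only finitely many maps $\psi$ occur. For each of them, $\psi^\#$ is positive at the points of $\psi^{-1}(b)$, because $b$ is not a critical value of $f^j$. Therefore
\begin{gather}
 (f^j)^\#(g(t))\,g^\#(t)=\psi^\#(t)
 \begin{cases}
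  \le C_m&\text{if }|t|\le\theta,\\
  \ge1/C_m&\text{if }\psi(t)=b.
 \end{cases}\label{eq:chain}
\end{gather}

If $V$ is not regular but $f(V)$ is, then $j>m$, the set $V$ contains a critical point of $f$, and $f^j:V\to\Omega$ has degree at most $d\eta$. For given $\Omega$ and $j$, there are at most $2d-2$ such components.

\emph{Step 2: decomposition of the preimages of $b$.}
Fix $k$ and $x,z\in X$, where $z$ is not a critical value of $f^k$. Choose domains $\Omega_1,\Omega_2$ of our family with $x\in\Omega_1'$ and $z\in\Omega_2'$. Call $w\in f^{-j}(b)$ \emph{good} if the components of $f^{-j}(\Omega_1)$ and of $f^{-j}(\Omega_2)$ containing $w$ are both regular. Let $\cG$ be the set of good points of $f^{-k}(b)$. Let $\cB_j$ be the set of $w\in f^{-j}(b)$ such that $f(w)$ is good and $w$ is not. By Step 1, $\cB_j=\emptyset$ for $j\le m$, and $\#\cB_j\le A/2$ for all $j$. Moreover,
\begin{gather*}
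 (f^k)^*(b)=\sum_{w\in\cG}(w)+\sum_{j=m+1}^k\sum_{w\in\cB_j}(f^{k-j})^*(w).
\end{gather*}

Join $b$ to $x$ by a path in $\Omega_1$ that meets the critical values of $f^k$ at most at its endpoint. For $j\le k$ and $w\in f^{-j}(b)$, let $\tau(w)\in f^{-j}(x)$ be the endpoint of the lift by $f^j$ that starts at $w$. Pullbacks of Dirac measures vary continuously along the path and its lifts. Hence
\begin{gather*}
 (f^k)^*(x)=\sum_{w\in\cG}(\tau(w))+\sum_{j=m+1}^k\sum_{w\in\cB_j}(f^{k-j})^*(\tau(w)).
\end{gather*}
All the points $w$ and $\tau(w)$ lie in $X$. Comparing the two decompositions term by term gives
\begin{gather}
 W\bigl((f^k)^*(b),(f^k)^*(x)\bigr)\le\sum_{w\in\cG}[w,\tau(w)]+\frac{A}{2}\sum_{j=m+1}^kM_{k-j}.\label{eq:split}
\end{gather}

\emph{Step 3: the good points.}
Let $w\in\cG$. Using \eqref{eq:model} for $\Omega_1$, write $w=g(t)$ and $\tau(w)=g(t')$, where $|t|,|t'|\le\theta$. By Lemma \ref{th:koebe} and \eqref{eq:chain},
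\begin{gather*}
 [w,\tau(w)]\le\kappa g^\#(t)\le\frac{C_m}{(f^k)^\#(w)}.
\end{gather*}
Next, lift a path from $b$ to $z$ in $\Omega_2$ that avoids the critical values of $f^k$. This gives a bijection $\tau':f^{-k}(b)\to f^{-k}(z)$. Using \eqref{eq:model} now for $\Omega_2$, write $w=g(t)$ and $\tau'(w)=g(t')$. The same two results give
\begin{gather*}
 \frac{1}{(f^k)^\#(w)}=\frac{g^\#(t)}{\psi^\#(t)}\le C_m\frac{g^\#(t')}{\psi^\#(t')}=\frac{C_m}{(f^k)^\#(\tau'(w))}.
\end{gather*}
So the first sum in \eqref{eq:split} is at most $C_mS_k(z)$. Since $S_k=\infty$ at the critical values of $f^k$, we may take the infimum over $z$ and replace $S_k(z)$ by $s_k$. The triangle inequality through $(f^k)^*(b)$ now proves the lemma.
\end{proof}

The next lemma is a converse estimate. For $r\in(0,r_0]$, put
\begin{gather*}
 G_k(z,r):=\sum_g\frac{1}{(f^k)^\#(g(z))},
\end{gather*}
where $g$ ranges over the holomorphic branches of $f^{-k}$ defined on all of $B[z,r]$.

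\begin{lemma}\label{th:pointwise}
Let $r\in(0,r_0]$, and let $z\in X$ be a point that is not a critical value of $f^k$. Then $G_k(z,r)\le M_k/(\gamma r)$, and
\begin{gather*}
 S_k(z)\le G_k(z,r)+\frac{\eta}{\gamma}\sum_{j=1}^k\ \sum_{c\in C(f),\ [z,f^j(c)]<r}\frac{M_{k-j}}{[z,f^j(c)]}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $r'\le r_0$ and $0\le j\le k$, and let $g_0$ be a branch of $f^{-j}$ on $B[z,r']$. We claim that
\begin{gather}
 \sum_{g}\frac{1}{(f^k)^\#(g(z))}\le\frac{M_{k-j}}{\gamma r'},\label{eq:subtree}
\end{gather}
where $g$ ranges over the branches of $f^{-k}$ on $B[z,r']$ with $f^{k-j}\circ g=g_0$. Indeed, $g_0$ omits some point $y\in Z_1\cup Z_2\subset X$. So each $g$ omits $f^{-(k-j)}(y)$. The function $\phi:=[\cdot,f^{-(k-j)}(y)]$ is $1$-Lipschitz and non-negative, and its integral against $(f^{k-j})^*(y)$ is zero. The points $g(z)$ are distinct preimages of $g_0(z)\in X$ under $f^{k-j}$. Hence $\sum_g\phi(g(z))\le M_{k-j}$, and \eqref{eq:subtree} follows from \eqref{eq:quarter}. The case $j=0$ is the first assertion.

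Now consider a germ $g$ of $f^{-k}$ at $z$ that does not extend to $B[z,r]$. Let $B[z,r']$, with $r'<r$, be the largest disk to which it extends. Being algebraic, $g$ is continuous on the closed disk. By maximality, there is a boundary point $v$ such that $g(v)$ is a critical point of $f^k$. So for some $j\in\{1,\ldots,k\}$, the branch $g_0:=f^{k-j}\circ g$ takes $v$ to a point $c\in C(f)$. Then $v=f^j(c)$ and $r'=[z,f^j(c)]$.

Since $z\in X$ and $r'<r_0$, we have $v\notin\SAT(f)$. For given $(j,c)$, the number of branches $g_0$ of $f^{-j}$ on $B[z,r']$ that tend to $c$ at $v$ is therefore at most $\deg_c(f^j)\le\eta$. Summing \eqref{eq:subtree} over all $(j,c,g_0)$ proves the second assertion.
\end{proof}

\begin{lemma}\label{th:upper}
We have $\lambda_f=\max\{1,\lambda\}$. If $\Lambda>1$ and $\Lambda\ge\lambda$, then $M_k+L_k\le C\Lambda^k$. If $\lambda>1$, then $M_k+L_k\le Cs_k$.
\end{lemma}

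\begin{proof}
Let $\sigma_k$ be $\Lambda^k$, or let it be $s_k$ if $\lambda>1$. In either case,
\begin{gather*}
 s_k\le\sigma_k,\qquad\sigma_{k-j}\le\sigma_k/\sigma_j,\qquad\sum_{j\ge0}1/\sigma_j<\infty.
\end{gather*}
Choose $m$ with $A\sum_{j>m}1/\sigma_j\le1/2$. Then Lemma \ref{th:renewal} and induction on $k$ give $M_k\le2C_m\sigma_k$. Integrating Lemma \ref{th:pointwise} with $r=r_0$ and using \eqref{eq:riesz}, we get
\begin{gather*}
 \int_{f^{-k}(X)}(f^k)^\#\rd\omega=\int_XS_k\,\rd\omega\le C\sum_{j=0}^kM_{k-j}\le C\sigma_k.
\end{gather*}

By Marty's criterion, the functions $(f^n)^\#$ are uniformly bounded on $N$, and hence on $f^{-1}(N)$. For $w\in X$, let $l\le k$ be the largest index with $f^l(w)\in X$. The chain rule gives $(f^k)^\#(w)\le C(f^l)^\#(w)$. Therefore
\begin{gather*}
 L_k\le C+C\sum_{l=0}^k\int_{f^{-l}(X)}(f^l)^\#\rd\omega\le C\sigma_k.
\end{gather*}
Together with \eqref{eq:area}, this also shows that $\lambda_f=\max\{1,\lambda\}$.
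\end{proof}

Up to a constant, the sequence $(s_k)$ is also submultiplicative. This determines its order.

\begin{lemma}\label{th:submultiplicative}
If $\lambda>1$, then $C^{-1}\lambda^k\le s_k\le\lambda^k$ for all $k$.
\end{lemma}

\begin{proof}
Put
\begin{gather*}
 R_l:=\sup_{v\in\bP^1}\int_{\bP^1}\frac{(f^l)^\#(w)}{[w,v]}\rd\omega(w)<\infty.
\end{gather*}
We claim that there is $A'$, depending only on $d$, such that for each $n\in\bN$ and a suitable constant $C_n$,
\begin{gather}
 R_l\le C_n(1+L_l)+A'R_{l-n}\qquad(l\ge n).\label{eq:dual}
\end{gather}
By compactness, it suffices to bound the integral for $v$ near an arbitrary point $v_0$. Let $U$ be a small neighborhood of $v_0$, chosen independently of $l$, and let $v$ vary in a compact neighborhood of $v_0$ inside $U$. The integral over $\bP^1\setminus U$ is at most a constant times $L_l$. If $v_0\in\cF(f)$, take $U$ relatively compact in $\cF(f)$. The integral over $U$ is then bounded independently of $l$, by Marty's criterion and \eqref{eq:riesz}.

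Suppose that $v_0\in\cJ(f)$, so that $q:=\deg_{v_0}(f^n)\le\eta$. Take holomorphic charts centered at $v_0$ and at $f^n(v_0)$ in which $f^n$ reads $w\mapsto z=\alpha w^q$. By normalizing and shrinking them, we may assume that both are $2$-bi-Lipschitz between the chordal and the Euclidean metric. In these charts,
\begin{gather*}
 \frac{1}{q|\alpha||w|^{q-1}|w-v|}\le\frac{2}{|z|}+\frac{(3/2)^{q-1}}{|z-\alpha v^q|}.
\end{gather*}
The first term suffices if $|w-v|\ge|w|/2$. Otherwise $|w^q-v^q|\le q(3|w|/2)^{q-1}|w-v|$, and the second term suffices. A change of variables now gives
\begin{align*}
 \int_U\frac{(f^l)^\#(w)}{[w,v]}\rd\omega(w)
 &=\int(f^{l-n})^\#(z)\sum_{w\in U\cap f^{-n}(z)}\frac{1}{(f^n)^\#(w)[w,v]}\,\rd\omega(z)\\
 &\le\frac{A'}{2}\int(f^{l-n})^\#(z)\left(\frac{1}{[z,f^n(v_0)]}+\frac{1}{[z,f^n(v)]}\right)\rd\omega(z),
\end{align*}
with $A'$ depending only on $\eta$. This proves \eqref{eq:dual}.

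Choose $n$ with $s_n\ge2A'$. We have $A's_{l-n}\le s_l/2$, and $1+L_l\le Cs_l$ by Lemma \ref{th:upper}. So \eqref{eq:dual} and induction give $R_l\le Cs_l$.

By Lemmas \ref{th:pointwise} and \ref{th:upper}, for every $w\in X$ that is not a critical value of $f^k$,
\begin{gather}
 S_k(w)\le Cs_k\Biggl(1+\sum_{j\ge1}\sum_{c\in C(f)}\frac{1}{s_j[w,f^j(c)]}\Biggr).\label{eq:majorant}
\end{gather}
Since $f^{-l}(X)\subset X$ and $\sum_j1/s_j<\infty$, we conclude that
\begin{gather*}
 \omega(X)s_{k+l}\le\int_XS_{k+l}\,\rd\omega=\int_{f^{-l}(X)}S_k\cdot(f^l)^\#\rd\omega\le Cs_k(L_l+R_l)\le Cs_ks_l.
\end{gather*}
Thus $(Cs_k)$ is submultiplicative for a suitable $C$, and Fekete's lemma gives $Cs_k\ge\lambda^k$.
\end{proof}

For $\Lambda>1$, put
\begin{gather*}
 D_\Lambda:=\Biggl\{z\in\bP^1;\ \sum_{j\ge1}\sum_{c\in C(f)}\frac{\Lambda^{-j}}{[z,f^j(c)]}=\infty\Biggr\}.
\end{gather*}
A point of $D_\Lambda$ either lies on a critical orbit or belongs to infinitely many of the disks $B[f^j(c),\Lambda^{-j/2}]$. So $D_\Lambda$ has Hausdorff dimension $0$.

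\begin{lemma}\label{th:lower}
If $\lambda>1$, then $W_k(a)\ge C^{-1}(\lambda/d)^k$ for all $a\in\bP^1$ and $k\in\bN$.
\end{lemma}

\begin{proof}
By Fact \ref{th:zdunik}, there are two distinct points $z_1,z_2\in\cJ(f)\setminus D_\lambda$. Lemmas \ref{th:pointwise}, \ref{th:upper} and \ref{th:submultiplicative} give
\begin{gather*}
 \lambda^{-k}G_k(z_i,r)\ge C^{-1}-C\sum_{(j,c):\ [z_i,f^j(c)]<r}\frac{\lambda^{-j}}{[z_i,f^j(c)]},
\end{gather*}
with $C$ independent of $r$ and $k$. The last sum tends to $0$ with $r$. So we can fix $r\le r_0$ such that the disks $B[z_i,r]$ are disjoint and $G_k(z_i,r)\ge\lambda^k/(2C)$ for $i=1,2$ and all $k$.

Given $a$, choose $i$ with $a\notin B[z_i,r]$, and put $\phi:=[\cdot,f^{-k}(a)]$. Then $\Lip(\phi)\le1$ and $\int\phi\,\rd\nu_{k,a}=0$. Every branch of $f^{-k}$ on $B[z_i,r]$ omits $f^{-k}(a)$. Hence, by \eqref{eq:quarter},
\begin{gather*}
 \int\phi\,\rd\mu_f=\int\Bigl(\int\phi\,\rd\nu_{k,y}\Bigr)\rd\mu_f(y)\ge d^{-k}\,\gamma r\,G_k(z_i,r)\,\mu_f(B[z_i,r/2]).
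\end{gather*}
The last factor is positive because $z_i\in\supp\mu_f$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:complex}$]
Part (i) follows from \eqref{eq:reduction} and Lemma \ref{th:upper}. If $\lambda_f>1$, then $\lambda=\lambda_f$, and (ii) follows from \eqref{eq:area} and Lemmas \ref{th:upper}, \ref{th:submultiplicative} and \ref{th:lower}.

For (iii), suppose first that $f$ is a Latt\`es map. The $(\beta d^{-k/2})$-neighborhood of $f^{-k}(a)$ has $\omega$-measure at most $\beta^2$. By absolute continuity, its $\mu_f$-measure is at most $1/2$ if $\beta>0$ is small enough, independently of $k$. Testing with $[\cdot,f^{-k}(a)]$ gives $W_k(a)\ge\beta d^{-k/2}/2$. By (i), this forces $\lambda_f=\sqrt{d}$.

Suppose next that $f$ is not a Latt\`es map, and let $\beta>0$. By Fact \ref{th:zdunik}, there is an open set $U$ with $\omega(U)<\beta$ and $\mu_f(\bP^1\setminus U)<\beta$. By weak convergence, $d^{-k}((f^k)^*\omega)(\bP^1\setminus U)<\beta$ for large $k$. Applying the Cauchy--Schwarz inequality separately on $U$ and on its complement gives $L_k\le2\sqrt{\beta}\,d^{k/2}$ for such $k$. Thus $L_k=o(d^{k/2})$. By the lower bound for $L_k$ in (ii), $\lambda_f\neq\sqrt{d}$.
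\end{proof}

It remains to justify Remark \ref{th:pressure}. By \cite{P99, PRS}, we have $P(1)=\limsup_kk^{-1}\log S_k(z)$ for all $z$ outside a set of Hausdorff dimension $0$. Lemmas \ref{th:pointwise} and \ref{th:upper} give $S_k(z)=O(\Lambda^k)$ for $z\in X\setminus D_\Lambda$, whenever $\Lambda>1$ and $\Lambda\ge\lambda$. Also $S_k\ge s_k$ on $X$. Hence $\log\lambda\le P(1)\le\log\lambda_f$, and so $\log\lambda_f=\max\{0,P(1)\}$.

\section{Proof of Theorem \ref{th:nonarch} and Corollary \ref{th:superattracting}}\label{sec:nonarch}

Until the proof of the corollary, $K$ is non-archimedean. Our aim is to show that an orbit in $\sH^1$ approaches a point of $X$ at most exponentially fast. We begin with a single step.

\begin{lemma}\label{th:step}
For every $\cS\in\sH^1$,
\begin{gather*}
 h(f(\cS))\le h(\cS)+C+(2d-2)\sum_{c\in C(f)}\log\frac{1}{\delta_{\can}(\cS,c)}.
\end{gather*}
\end{lemma}

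\begin{proof}
Since $f$ is separable, its Wronskian is a non-zero binary form of degree $2d-2$ whose zero set is $C(f)$. Hence the chordal derivative satisfies
\begin{gather}
 f^\#(z)\ge C^{-1}\prod_{c\in C(f)}[z,c]^{2d-2}\qquad(z\in\bP^1).\label{eq:wronskian}
\end{gather}
Both sides of the asserted inequality are $\rho$-continuous in $\cS$, so we may assume that $\cS$ is of type II. Using the isometry $z\mapsto1/z$ in the source or the target if necessary, we may also assume that $\cS$ and $f(\cS)$ correspond to balls $\{|z-z_0|\le r\}$ and $\{|z-w_0|\le r'\}$ inside the closed unit ball. Then $h(\cS)=-\log r$ and $h(f(\cS))=-\log r'$.

Choose $z$ in the first ball so that the open ball of radius $r$ about $z$ contains no critical point of $f$ and no zero or pole of $f-w_0$. On that open ball, $|f-w_0|=r'$. Cauchy's estimate gives $f^\#(z)=|f'(z)|\le r'/r$. Also $[z,c]=\delta_{\can}(\cS,c)$ for all $c\in C(f)$. Now apply \eqref{eq:wronskian}.
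\end{proof}

The following is the ultrametric counterpart of \cite[Lemma 2.3]{DPU} and \cite[Proposition 2.1]{HJ}.

\begin{lemma}\label{th:dpu}
There is $C>0$ with the following property. Suppose that $z_j:=f^j(z)\in X\setminus C(f)$ for $0\le j<k$. Let $c\in C(f)$, and put $n_j:=\log(1/[z_j,c])$. Then the sum of $n_0,\ldots,n_{k-1}$, with one largest term omitted, is at most $Ck$.
\end{lemma}

\begin{proof}
If $c$ is periodic, then $c\in\SAT(f)$, and $n_j\le\log(1/r_0)$ for all $j$.

Suppose that $c$ is not periodic and that its orbit converges to an attracting cycle. This cycle has a forward invariant open neighborhood at positive distance from $c$. Some iterate maps a small ball about $c$ into it, and no earlier iterate fixes $c$. So there is $r_c>0$ such that $f^n(B[c,r_c])\cap B[c,r_c]=\emptyset$ for all $n\ge1$. Then $n_j\le\log(1/r_c)$ for all but at most one $j$.

Suppose finally that the orbit of $c$ does not converge to an attracting cycle. We claim that if $i<j$, and if $t:=\min\{n_i,n_j\}$ satisfies $t\ge n_l$ for all $i<l<j$, then
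\begin{gather}
 t+\sum_{i<l<j}n_l\le(j-i)\log Q.\label{eq:block}
\end{gather}
Put $m_i=m_j:=t$, and $m_l:=n_l$ for $i<l<j$. For $i\le l\le j$, put
\begin{gather*}
 B_l:=\{y\in\bP^1;\ [y,c]\le e^{-m_l}\}\ni z_l,\qquad A_l:=\sum_{i\le s<l}(\log Q-m_s).
\end{gather*}
By \eqref{eq:contraction}, $f$ is $Qe^{-m_l}$-Lipschitz on $B_l$. The claim says that $A_j\ge0$.

Assume that $A_j<0$, and let $u$ maximize $A_l+m_l$ over $i\le l<j$. Then
\begin{gather}
 A_u+m_u\ge A_i+m_i=t>A_j+m_j.\label{eq:maximum}
\end{gather}
We show by induction on $l\in\{u,\ldots,j\}$ that $f^{l-u}$ is $e^{A_l-A_u}$-Lipschitz on $B_u$ and maps $B_u$ into $B_l$. The Lipschitz bound follows from the two statements for $l-1$. It implies that $f^{l-u}(B_u)$ has diameter at most $e^{A_l-A_u-m_u}\le e^{-m_l}$. This set contains $z_l\in B_l$, so it lies in $B_l$ by the strong triangle inequality.

As $m_u\le t=m_j$, we have $B_j\subset B_u$. By \eqref{eq:maximum}, $A_j-A_u<m_u-m_j\le0$. Thus $f^{j-u}$ is a strict contraction of the complete metric space $B_u$, which contains $c$. The orbit of $c$ then converges to an attracting cycle. This contradiction proves \eqref{eq:block}.

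Let $j_*$ be an index at which $n_j$ is largest. Start from $i=0$, and pass repeatedly from $i$ to the least $j>i$ with $n_j\ge n_i$, until $j_*$ is reached. At each step, \eqref{eq:block} gives $\sum_{i\le l<j}n_l\le(j-i)\log Q$. Hence $\sum_{l<j_*}n_l\le j_*\log Q$. The symmetric procedure, starting from $k-1$ and moving down, gives $\sum_{l>j_*}n_l\le(k-1-j_*)\log Q$.
\end{proof}

\begin{proposition}\label{th:proximity}
There is $C_*>0$ such that for all $a\in X$, $\cS\in\sH^1$ and $k\in\bN$,
\begin{gather*}
 \log\frac{1}{\delta_{\can}(f^k(\cS),a)}\le C_*(k+h(\cS)).
\end{gather*}
\end{proposition}

\begin{proof}
We may assume that $\delta_{\can}(f^k(\cS),a)<r_0$. Put $\cS_j:=f^j(\cS)$. By continuity and the density of $\bP^1$ in $\sP^1$, there is $z\in\bP^1$ with $[f^k(z),a]<r_0$ and
\begin{gather*}
 \bigl|\log[f^j(z),c]-\log\delta_{\can}(\cS_j,c)\bigr|\le1\qquad(0\le j<k,\ c\in C(f)).
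\end{gather*}
The strong triangle inequality gives $B[a,r_0]\subset X$. Hence $f^j(z)\in X\setminus C(f)$ for all $j<k$.

By Lemma \ref{th:dpu}, there is a set $I\subset\{0,\ldots,k-1\}$ of at most $2d-2$ indices such that
\begin{gather*}
 \sum_{0\le j<k,\ j\notin I}\ \sum_{c\in C(f)}\log\frac{1}{\delta_{\can}(\cS_j,c)}\le Ck.
\end{gather*}
Estimate $h(\cS_{j+1})$ by Lemma \ref{th:step} when $j\notin I$, and by $d\cdot h(\cS_j)+C$ (Fact \ref{th:mapping}) when $j\in I$. This gives $h(\cS_k)\le d^{2d-2}(h(\cS)+Ck)$. The proposition follows from \eqref{eq:height}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:nonarch}$]
(i) Let $a\in X$. Put $R:=k\log d$ and $t:=C_*(k+R)$. Consider the connected open set
\begin{gather*}
 B:=\{\cS\in\sP^1;\ \delta_{\can}(\cS,a)<e^{-t}\}.
\end{gather*}
It contains $a$ and the point $\zeta\in[\cS_{\can},a]$ with $h(\zeta)=t+1$.

Let $U$ be a component of $f^{-k}(B)$. By Proposition \ref{th:proximity}, $h>R$ on $U$. The segment joining two classical points of $U$ stays in $U$, so their chordal distance is at most $e^{-R}=d^{-k}$. Classical points are dense in $U$. Hence the oscillation of $\phi$ on $U$ is at most $\Lip(\phi)d^{-k}$. By Fact \ref{th:mapping}, $\nu_{k,a}(U)=\nu_{k,\zeta}(U)$. Summing over $U$ gives
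\begin{gather*}
 \left|\int\phi\,\rd(\nu_{k,a}-\nu_{k,\zeta})\right|\le\Lip(\phi)d^{-k}.
\end{gather*}
Finally, $|\Phi_f(\zeta,\zeta)|\le h(\zeta)+C\le Ck$. Together with \eqref{eq:hyperbolic}, this proves (i).

(ii) The measure $\Delta\phi$ has total mass $0$. So $\phi$ and the continuous function $\int\Phi_f(\cdot,\cS)\,\rd\Delta\phi(\cS)$ have the same Laplacian, and they differ by a constant. By \eqref{eq:potential} and Fubini's theorem,
\begin{gather}
 \int\phi\,\rd(\nu_{k,a}-\mu_f)=d^{-k}\int\Phi_f(f^k(\cS),a)\,\rd\Delta\phi(\cS).\label{eq:parts}
\end{gather}
Proposition \ref{th:proximity} bounds the absolute value of the last integrand by $C(k+h(\cS))$, which proves (ii).

\emph{Sharpness of} (i). Choose $d>1$ with $|d|=1$, and take $f(z)=z^d$ and $a=1$. Then $\mu_f=(\cS_{\can})$, and the $d^k$ points of $f^{-k}(1)$ lie in distinct residue classes. Put $t:=(k\log d)/2$, and take $k$ so large that $t\ge1$. Let $T$ be the union of the initial segments of length $t$ of the paths from $\cS_{\can}$ to these points.

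Put $\chi(x):=3x^2-2x^3$, so that $0\le\chi'\le3/2$ on $[0,1]$. Define $\phi:=t\,\chi(h/t)$ on $T$, and extend it to $\sP^1$ by the retraction onto $T$. Then $\phi$ is $C^1$, $\Err_k(\phi,1)=t$, and $\langle\phi,\phi\rangle\le(9/4)d^kt$. If $[z,z']=e^{-s}$, then the retractions of $z$ and $z'$ either coincide or both have $h\in[s,t]$. Thus
\begin{gather*}
 |\phi(z)-\phi(z')|\le\tfrac32\max\{t-s,0\}\le\tfrac32e^t[z,z'].
\end{gather*}
Since $e^t=d^{k/2}$, we get $\|\phi\|\le\frac32\sqrt{d^kt}$. Therefore
\begin{gather*}
 \Err_k(\phi,1)\ge\tfrac23\|\phi\|\sqrt{\tfrac12(\log d)\,kd^{-k}}.
\end{gather*}

\emph{Sharpness of} (ii). Take $f(z)=z^2+\beta z$ with $0<|\beta|<1$, and $a=0\notin\SAT(f)$. This map has good reduction, so it fixes $\cS_{\can}$ and $\Phi_f=\log\delta_{\can}$. Let $\cS$ be the point corresponding to $\{|z|\le|\beta|\}$. Then $f^k(\cS)$ corresponds to $\{|z|\le|\beta|^{k+1}\}$. The function $\phi:=\log\delta_{\can}(\cdot,\cS)$ has Laplacian $(\cS)-(\cS_{\can})$. By \eqref{eq:parts},
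\begin{gather*}
 \Err_k(\phi,0)=(k+1)2^{-k}\log(1/|\beta|).\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Corollary $\ref{th:superattracting}$]
Here $K$ is arbitrary. For $j\ge0$, let $a_j$ be the point of the cycle of $a$ with $f^j(a_j)=a$. Put $e_j:=\deg_{a_j}(f^j)\le Cd_a^j$. We can write
\begin{gather*}
 f^*(a_j)=(\deg_{a_{j+1}}f)\cdot(a_{j+1})+\alpha_j,
\end{gather*}
where $\alpha_j$ is a positive measure of mass at most $d$ on the finite set $Y:=f^{-1}(\SAT(f))\setminus\SAT(f)$. By induction,
\begin{gather*}
 (f^k)^*(a)=e_k\cdot(a_k)+\sum_{j=0}^{k-1}e_j\,(f^{k-j-1})^*\alpha_j.
\end{gather*}
The oscillation of $\phi$ on $\sP^1$ is at most $\Lip(\phi)$, so $\Err_0(\phi,y)\le\|\phi\|$ for every $y\in\bP^1$. Moreover $Y\subset Y_\epsilon$ for small $\epsilon$. Hence Theorems \ref{th:complex}(i) and \ref{th:nonarch}(i) give $d^l\Err_l(\phi,y)\le C\|\phi\|b_l$ for all $y\in Y$ and $l\ge0$. Subtract $d^k\mu_f$ from the decomposition above and apply these bounds term by term.
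\end{proof}

\end{document}
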